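\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Covering codes of radius $R$ and codimension $tR$ from permutations of a finite field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Let $\ell_q(r,R)$ denote the least $n$ for which a linear $[n,n-r]_q$ code of covering radius $R$ exists. Davydov, Marcugini and Pambianco proved that $\ell_q(tR,R)\le Rq^{t-1}+q^{t-2}+\Delta$ in five ranges of the parameters, with $\Delta>0$ in two of them. We give a short self-contained proof of their theorem, with $\Delta=0$ in all five ranges.

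We replace the conics of their construction ``Line+Ovals'' by the graph of any permutation of $\F_q$ whose secants have all nonzero slopes. Saturation then follows from an induction with two cases. The permutation $s\mapsto1/s$ gives codimension $2R$ for all $q\ge4$; this includes the case $q=5$ conjectured by these authors. A cycle of length three gives the higher codimensions, for odd and even $q$ at once.

\section{Introduction}\label{sec_intr}

Let $\F_q$ be the field of order $q$ and put $\F_q^*=\F_q\setminus\{0\}$. We describe a linear $[n,n-r]_q$ code by the set $S\subset\F_q^{\,r}$ of the $n$ columns of a parity check matrix. A \emph{representation} of a vector $x\in\F_q^{\,r}$ by $S$ is an expression of $x$ as a linear combination, with nonzero coefficients, of distinct vectors of $S$. Its \emph{weight} is the number of terms. The empty sum represents the zero vector.

\begin{definition}
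The \emph{covering radius} of the code is the least $R$ such that each $x\in\F_q^{\,r}$ has a representation of weight at most $R$. We then speak of an $[n,n-r]_qR$ code, or of an $[n,n-r,d]_qR$ code if the minimum distance is $d$. The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which an $[n,n-r]_qR$ code exists.
\end{definition}

\begin{definition}\cite{DMP}
An $[n,n-r]_qR$ code is \emph{locally optimal} if the deletion of any column leaves some vector without a representation of weight at most $R$. It is \emph{surface-covering} if each $x\in\F_q^{\,r}$, including $x=0$, has a representation of weight exactly $R$.
\end{definition}

Viewed as points of $\PG(r-1,q)$, the columns of an $[n,n-r]_qR$ code form an \emph{$(R-1)$-saturating set}, and locally optimal codes correspond to \emph{minimal} saturating sets. So $\ell_q(r,R)$ is also the least size $s_q(r-1,R-1)$ of such a set. For background see \cite{CHLS,DGMP}.

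The bound $\ell_q(2R,R)\le Rq+1$ was obtained for $R=2$ by the construction ``oval plus line'' \cite{BPW,Dav95}, and for $R=3$ by ``two ovals plus line'' \cite{DO}. Direct sums of these codes and of their lifts give, under restrictions on $q$ and $t$, the length $Rq^{t-1}+\lceil R/3\rceil q^{t-2}$ for codimension $tR$, see \cite[Sect.\,6]{DGMP}. Davydov, Marcugini and Pambianco improved this as follows.

\begin{proposition}\label{prop_known}
\emph{\cite[Th.\,1]{DMP}} Let $R\ge4$ and $m_1=\lceil\log_q(R+1)\rceil+1$. The constructive bound
\[
\ell_q(tR,R)=s_q(tR-1,R-1)\le Rq^{t-1}+q^{t-2}+\Delta
\]
holds in the following cases:
\begin{align*}
&\textbf{\emph{(i)}}&&\Delta=0,&&t=2,~q=4\text{ or }q\ge7;\\
&\textbf{\emph{(ii)}}&&\Delta=0,&&t=2,~q=5,~R=4,5;\\
&\textbf{\emph{(iii)}}&&\Delta=0,&&t\ge\lceil\log_qR\rceil+3,~q\ge7\text{ odd};\\
&\textbf{\emph{(iv)}}&&\Delta=\textstyle\sum_{j=2}^{t}q^{t-j},&&m_1+2<t<3m_1+2,~q\ge8\text{ even};\\
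&\textbf{\emph{(v)}}&&\Delta=\textstyle\sum_{j=2}^{m_1+2}q^{t-j},&&t=m_1+2\text{ or }t\ge3m_1+2,~q\ge8\text{ even}.
\end{align*}
\end{proposition}

In \cite{DMP}, the case $t=2$ is proved by an induction that has three separate initial steps, tracks a recursively defined set of exceptional points, and counts bisecants of conics and hyperovals. The case $q=5$ is checked by computer for $R\le5$ and conjectured for all $R$. The case $t>2$ needs a table of MDS and almost MDS component codes, a theorem on the weights of MDS codes, and two lifting constructions, with odd and even $q$ treated separately. The result is discussed in \cite[Sect.\,5.1]{Den}; we know of no later proof.

\begin{problem}\label{probl}
\emph{\textbf{(i)}} Find a short proof of Proposition \ref{prop_known}.

\emph{\textbf{(ii)}} Remove the term $\Delta$ for even $q$, and the restriction on $R$ for $q=5$.
\end{problem}

Sect.~\ref{sec_main} states our results and says which ideas come from earlier work. Sect.~\ref{sec_constr} gives the construction and treats codimension $2R$. Sect.~\ref{sec_lift} proves the one lifting statement that we need, and Sect.~\ref{sec_fam} applies it. The bounds of \cite{DMP} for codimension $tR+\frac R2$ are independent of Proposition~\ref{prop_known} and are not considered here.

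\section{The main results}\label{sec_main}

Both parts of Problem \ref{probl} are solved by the proof of the next theorem, which combines Theorems \ref{th_2R} and \ref{th_fam} below.

\begin{theorem}\label{th_main}
The constructive bound
\[
\ell_q(tR,R)=s_q(tR-1,R-1)\le Rq^{t-1}+q^{t-2}
\]
holds in the following cases:

\emph{\textbf{(a)}} $t=2$, $q\ge4$, $R\ge1$;

\emph{\textbf{(b)}} $t\ge\lceil\log_qR\rceil+3$, $q\ge7$, $R\ge4$.

\noindent It is provided by locally optimal codes, which in case \emph{(b)} are surface-covering.
\end{theorem}

$\bullet$ Theorem \ref{th_main} contains all of Proposition \ref{prop_known}. Part (a) covers (i) and (ii). Part (b) covers (iii), and also (iv) and (v), where $t\ge m_1+2\ge\lceil\log_qR\rceil+3$. In the last two cases the bound is smaller by $\Delta\ge q^{t-2}$.

$\bullet$ The set ``Line+Ovals'' is a minimal saturating set for all $q\ge4$ and all $R$, see Remark~\ref{rem_ovals} and Theorem~\ref{th_2R}. This proves \cite[Conjecture\,1]{DMP}.

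Several ideas are taken from \cite{DMP}: the chain of planes in which consecutive planes share a point, the simultaneous induction for the set with and without its last point, and the addition of codewords to raise the weight of a representation. The lifting is Davydov's $q^m$-concatenating construction \cite{Dav90}. The two cases of Lemma~\ref{lem_sat} are in the spirit of the normal codes of Graham and Sloane \cite{GS}. What we add is this case distinction, which makes exceptional sets unnecessary; the use of permutations in place of conics; and a permutation for which the weight can be raised by exactly one in every characteristic. No outside result is used in the proofs.

\section{Construction ``Chain of graphs'' for saturating sets in $\PG(2R-1,q)$ and codes of codimension $2R$}\label{sec_constr}

\textbf{Notation.} From now on $q\ge4$. We write $V_R=\F_q^{\,2R}$ and denote its standard basis by $g_1,e_1,\ldots,g_R,e_R$, so that $V_1\subset V_2\subset\ldots$ We put $e_0=0$.

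\subsection{The construction}

\begin{definition}
A permutation $f$ of $\F_q$ is a \emph{link} if each $\mu\in\F_q^*$ is the slope of a secant of its graph $\{(s,f(s)):s\in\F_q\}$, that is,
\[
f(s)-f(s')=\mu(s-s')\quad\text{for some }s\ne s'.
\]
\end{definition}

\noindent\textbf{Construction G. (``Chain of graphs'')} Let $f$ be a link. For $u\ge1$ and $s\in\F_q$ put
\[
h_u(s)=f(s)e_{u-1}+g_u+se_u,\qquad B_u=\{h_u(s):s\in\F_q\}.
\]
We call $B_u$ the $u$-th \emph{block}, and we define
\[
K_R=B_1\cup\ldots\cup B_R,\qquad S_R=K_R\cup\{e_R\}\subset V_R.
\]
The set $S_R$ consists of $Rq+1$ pairwise non-proportional vectors.

\begin{lemma}\label{lem_inv}
The permutation given by $f(0)=0$ and $f(s)=1/s$ for $s\ne0$ is a link.
\end{lemma}
\begin{proof}
Let $\mu\ne0$. As $q-1\ge3$, there is $s\ne0$ with $\mu s^2\ne-1$. Then $s'=-1/(\mu s)$ differs from $s$, and the corresponding secant has slope $-1/(ss')=\mu$.
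\end{proof}

\begin{remark}\label{rem_ovals}
For this link, $h_u(0)=g_u$ and $sh_u(s)=e_{u-1}+sg_u+s^2e_u$ for $s\ne0$. Hence $S_R$ is exactly the set ``Line+Ovals'' of \cite[Sect.\,3]{DMP} in $\PG(2R-1,q)$.
\end{remark}

\subsection{Saturation of Construction G}

\begin{lemma}\label{lem_sat}
Let $f$ be a link and $R\ge1$. Each $x\in V_R$ is a linear combination

\emph{\textbf{(i)}} of at most $R$ vectors of $S_R$, and also

\emph{\textbf{(ii)}} of at most $R+1$ vectors of $K_R$.
\end{lemma}
\begin{proof}
The set $S_1$ is the whole projective line, and any two vectors of $B_1$ form a basis of $V_1$. This settles $R=1$. Assume (i) and (ii) for $R$. Write $h=h_{R+1}$ and
\[
[c,a,b]=ce_R+ag_{R+1}+be_{R+1},\quad\text{so that}\quad h(s)=[f(s),1,s].
\]
Let $x=y+[0,a,b]\in V_{R+1}$ with $y\in V_R$. For every $c\in\F_q$ we have
\begin{equation}\label{eq_split}
x=(y-ce_R)+[c,a,b].
\end{equation}

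1) \emph{For every $c$, the vector $y-ce_R$ is a combination of at most $R$ vectors of $K_R$.}

Then we may choose $c$ freely in \eqref{eq_split}. For (i), take as $[c,a,b]$ the vector $ah(b/a)$ if $a\ne0$, and $be_{R+1}$ if $a=0$. For (ii), take $(a-b)h(0)+bh(1)$.

2) \emph{For some $c'$, the vector $y-c'e_R$ is not such a combination.}

By (i) for $R$, it is then a combination of $e_R$ and at most $R-1$ vectors of $K_R$. So we can fix $c$ such that $y-ce_R$ is a combination of at most $R-1$ vectors of $K_R$.

The graph of $f$ has secants of different slopes, so it contains three non-collinear points. Hence $[c,a,b]$ is a combination of three vectors of $B_{R+1}$, and \eqref{eq_split} gives (ii).

If $a=b=0$, then $x\in V_R$, and (i) follows from (ii) for $R$. Otherwise (i) follows from \eqref{eq_split}, since $[c,a,b]$ is a combination of at most two vectors of $S_{R+1}$:
\[
[c,a,b]=\begin{cases}
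ah(s)+(b-as)e_{R+1}&\text{if }a\ne0,\text{ where }f(s)=c/a;\\[2pt]
be_{R+1}&\text{if }a=c=0;\\[2pt]
\dfrac{b}{s-s'}\bigl(h(s)-h(s')\bigr)&\text{if }a=0,~bc\ne0,\text{ where }\dfrac{f(s)-f(s')}{s-s'}=\dfrac cb.
\end{cases}
\]
The required $s$ and $s'$ exist because $f$ is a link.
\end{proof}

The next lemma shows that the radius is exactly $R$ and that no column is superfluous.

\begin{lemma}\label{lem_unique}
Let $x$ be one of the sums
\begin{equation}\label{eq_rigid}
h_1(s_1)+\ldots+h_R(s_R),\qquad h_1(s_1)+\ldots+h_{R-1}(s_{R-1})+e_R.
\end{equation}
Then $x$ has no other expression as a sum of at most $R$ nonzero multiples of vectors of $S_R$, even if repeated vectors are allowed.
\end{lemma}
\begin{proof}
The basis vector $g_u$ occurs only in the block $B_u$. So an expression of the first sum has exactly one term from each block, with coefficient $1$. The coordinates at $e_R,e_{R-1},\ldots,e_1$ then determine these terms in turn.

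An expression of the second sum has a term from each of $B_1,\ldots,B_{R-1}$. There is room for one more term, which must have coordinate $0$ at $g_R$ and $1$ at $e_R$. So it is $e_R$, and the other terms are determined as before.
\end{proof}

\subsection{Codes of codimension $2R$}

\begin{theorem}\label{th_2R}
Let $q\ge4$ and $R\ge1$. Links exist, and for each link the set $S_R$ defines a locally optimal $[Rq+1,Rq+1-2R,3]_qR$ code. Equivalently, $S_R$ is a minimal $(R-1)$-saturating set in $\PG(2R-1,q)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem_inv} gives a link. The covering radius is at most $R$ by Lemma \ref{lem_sat}. Each vector of $S_R$ occurs in some sum \eqref{eq_rigid}, so by Lemma \ref{lem_unique} the radius equals $R$ and no column can be deleted. The distance is $3$ since any three vectors of $B_1$ are dependent.
\end{proof}

\section{The $q^m$-concatenating construction}\label{sec_lift}

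This section reproves the version of the construction of \cite{Dav90} that is called QM$_1$ in \cite[Sect.\,4]{DMP}.

\medskip
\noindent\textbf{Construction QM.} Let $R\ge2$, let $S\subset\F_q^{\,r_0}$ have $n_0$ elements, and let $q^m\ge n_0-1$. To the elements $h\in S$ assign distinct vectors $v_h\in\F_{q^m}^{\,R}$ from the list
\[
(1,\beta,\ldots,\beta^{R-1}),~\beta\in\F_{q^m};\qquad(0,\ldots,0,1).
\]
By the Vandermonde determinant, any $R$ vectors of the list form a basis of $\F_{q^m}^{\,R}$ over $\F_{q^m}$. Identify $\F_{q^m}^{\,R}$ with $\F_q^{\,mR}$ as an $\F_q$-space and put
\[
\widehat S=\{(h,\xi v_h):h\in S,~\xi\in\F_{q^m}\}\subset\F_q^{\,r_0+mR},\qquad|\widehat S|=n_0q^m.
\]

\begin{lemma}\label{lem_lift}
If each vector of $\F_q^{\,r_0}$ has a representation of weight exactly $R$ by $S$, then each vector of $\F_q^{\,r_0+mR}$ has a representation of weight exactly $R$ by $\widehat S$.
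\end{lemma}
\begin{proof}
Given $(x,w)$, write $x=\sum_{i=1}^R\lambda_ip_i$ with distinct $p_i\in S$ and $\lambda_i\in\F_q^*$. Next write $w=\sum_{i=1}^R\eta_iv_{p_i}$ with $\eta_i\in\F_{q^m}$. Then $(x,w)=\sum_{i=1}^R\lambda_i\bigl(p_i,\lambda_i^{-1}\eta_iv_{p_i}\bigr)$.
\end{proof}

\section{Infinite code families with fixed radius $R\ge4$ and codimension $tR$}\label{sec_fam}

To apply Lemma \ref{lem_lift} we must raise the weight of a representation to exactly $R$. For this we use a link whose graph has many collinear triples.

\begin{lemma}\label{lem_cycle}
Let $q\ge7$. There is a link with the following property: whenever its graph is split into two nonempty parts, some three collinear points of the graph meet both parts.
\end{lemma}
\begin{proof}
Choose $\omega\in\F_q\setminus\{0,1\}$ with
\[
\omega\ne2,\qquad2\omega\ne1,\qquad\omega^2-\omega+1\ne0.
\]
At most six elements of $\F_q$ are excluded in all, so this is possible. Let $f$ be the cycle $0\mapsto1\mapsto\omega\mapsto0$, fixing all other elements. Its graph consists of the points
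\[
P_0=(0,1),\qquad P_1=(1,\omega),\qquad P_\omega=(\omega,0)
\]
and the set $D=\{(p,p):p\ne0,1,\omega\}$ of $q-3\ge4$ collinear points. For $s\in\{0,1,\omega\}$, a line of slope $\mu\in\F_q\setminus\{0,1\}$ through $P_s$ meets the diagonal in a point $(p,p)$. Since the line is neither vertical nor horizontal,
\begin{equation}\label{eq_p}
p\notin\{s,f(s)\}.
\end{equation}

The set $D$ gives the slope $1$. Let $\mu\ne0,1$. By \eqref{eq_p}, the line of slope $\mu$ through $P_0$ meets $D$ unless it contains $(\omega,\omega)$, that is, unless $\mu=(\omega-1)/\omega$. The line of slope $\mu$ through $P_1$ meets $D$ unless it contains $(0,0)$, that is, unless $\mu=\omega$. These two values differ, so $f$ is a link.

The lines $P_0P_1$ and $P_1P_\omega$ have slopes $\omega-1$ and $\omega/(1-\omega)$, both different from $0$ and $1$. Applying \eqref{eq_p} at both given points of each line, we see that each line meets $D$. Now split the graph. If $D$ meets both parts, take a suitable triple in $D$. Otherwise $D$ lies in one part and some $P_s$ lies in the other, and one of these two lines gives the triple.
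\end{proof}

Three collinear points of the graph, with abscissas $s_1,s_2,s_3$, are affinely dependent. So in every block they give a relation
\begin{equation}\label{eq_rel}
\alpha_1h_u(s_1)+\alpha_2h_u(s_2)+\alpha_3h_u(s_3)=0,\qquad\alpha_1\alpha_2\alpha_3\ne0.
\end{equation}

\begin{lemma}\label{lem_exact}
Let $q\ge7$, $R\ge4$, and let $f$ be the link of Lemma \ref{lem_cycle}. Then each $x\in V_R$ has a representation of weight exactly $R$ by $S_R$.
\end{lemma}
\begin{proof}
Start with a representation of least weight. This weight is at most $R$ by Lemma~\ref{lem_sat}. The vectors used are independent, so at most three lie in any one block. As long as the weight is at most $R-3$, some block is unused, and we add a relation \eqref{eq_rel} from that block. We arrive at weight $R-2$, $R-1$ or $R$, still with at most three vectors in each block. As $R-2\ge2$, some vector other than $e_R$ is used; let $B$ be its block.

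It remains to raise the weight by one, at most twice, and we do this inside $B$. Before each step, the set $J$ of used vectors of $B$ satisfies $1\le|J|\le4<q$. By Lemma~\ref{lem_cycle}, some relation \eqref{eq_rel} involves both $J$ and $B\setminus J$. If it involves one vector of $J$, add the multiple of the relation that cancels this vector. If it involves two, add a nonzero multiple that cancels neither; at most two of the $q-1$ multiples are forbidden. In both cases the weight grows by exactly one.
\end{proof}

\begin{theorem}\label{th_fam}
Let $q\ge7$ and $R\ge4$. For each $t\ge\lceil\log_qR\rceil+3$ there is a locally optimal surface-covering $[n,n-tR,3]_qR$ code with $n=Rq^{t-1}+q^{t-2}$.
\end{theorem}
\begin{proof}
Take $S_R$ as in Lemma \ref{lem_exact} and put $m=t-2$. Then $q^m\ge Rq=|S_R|-1$, so Construction QM applies. It gives $(Rq+1)q^{t-2}$ columns in $\F_q^{\,tR}$. By Lemmas \ref{lem_exact} and \ref{lem_lift}, every vector has a representation of weight exactly $R$.

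Let $p_1+\ldots+p_R$ be a sum \eqref{eq_rigid} and let $\xi_1,\ldots,\xi_R\in\F_{q^m}$. Then $\sum_i(p_i,\xi_iv_{p_i})$ has no other representation of weight at most $R$: Lemma \ref{lem_unique} determines the $p_i$ and the coefficients, and the independence of the $v_{p_i}$ determines the $\xi_i$. Every column occurs in such a sum. Hence the radius equals $R$ and the code is locally optimal. Finally, no two columns are proportional, and any three columns $(h,0)$ with $h\in B_1$ are dependent, so the distance is $3$.
\end{proof}

Theorems \ref{th_2R} and \ref{th_fam} are parts (a) and (b) of Theorem \ref{th_main}.

\end{document}
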